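# Simple Novikov algebras of arbitrary dimension and their bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of all simple Novikov algebras over an arbitrary field, with no finiteness assumption. Apart from fields, they are the invertible modules of derivations of differentially simple commutative algebras, with product $u\circ v=\operatorname{div}(v)\,u$. In positive characteristic they all arise from the Gelfand–Dorfman construction. Over every field of characteristic zero, some do not. We deduce Xu's classification from the sole hypothesis that some nonzero element is left locally finite. We also classify the finitely generated simple algebras of Gelfand–Kirillov dimension one over algebraically closed fields of characteristic zero, and we describe all bimodules over every nonassociative simple Novikov algebra.

## 1. Introduction

A *Novikov algebra* $N$ over a field $F$ satisfies
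$$(u\circ v)\circ w=(u\circ w)\circ v,\qquad (u,v,w)=(v,u,w),$$
where $(u,v,w)=(u\circ v)\circ w-u\circ(v\circ w)$. It is *simple* if $N\circ N\ne0$ and its only ideals are $0$ and $N$. We write $L_uv=u\circ v=R_vu$ and $\operatorname{ad}u=L_u-R_u$. "Nonassociative" means "not associative".

Let $B$ be a commutative associative algebra, not necessarily unital. Let $\partial$ be a derivation of $B$ and $\xi\in F1\oplus B$. The product
$$x\circ y=x\,\partial y+\xi xy$$
makes $B$ a Novikov algebra $B(\partial,\xi)$. We say that algebras isomorphic to these are of *Gelfand–Dorfman type* (GD type).

### Previous results

Zelmanov [Ze] proved that finite-dimensional simple Novikov algebras of characteristic $0$ are fields. In characteristic $p$, the finite-dimensional simple algebras are of GD type. This is due to Zhelyabin and Zakharov [ZZ] over algebraically closed fields with $p>2$, and to Pozhidaev and Zhelyabin [PZ] in general. Over algebraically closed fields with $p>2$, Liu, Pei and Xia [LPX] found normal forms for these algebras and all their irreducible bimodules.

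In infinite dimension, the results I know of all need extra hypotheses.

* Xu [X, Theorem 3.4], correcting Osborn [O], worked over an algebraically closed field of characteristic $0$. He classified the simple algebras containing an element $e$ such that $L_e$ is locally finite, $R_e$ is a scalar, and $L_e$ is surjective if $R_e=0$. For some of these algebras he classified the irreducible bimodules on which $e$ acts locally finitely from the left [X, Theorem 4.3].
* Pozhidaev, Zakharov and Zhelyabin [PZZ] proved that simple Novikov algebras satisfying certain finiteness conditions are of GD type, and gave an isomorphism criterion. (For this paper I rely on its abstract and the account in [LPX].)

### New results

An *invertible* module is a finitely generated projective module of constant rank one.

**Definition.** A *simple triple* $(A,W,\operatorname{div})$ consists of data satisfying the following conditions.

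* **(T1)** $A\neq0$ is a unital commutative associative $F$-algebra, and $W\subseteq\operatorname{Der}_FA$ is an invertible $A$-submodule.
* **(T2)** $A$ is $W$-simple, that is, its only $W$-stable ideals are $0$ and $A$.
* **(T3)** $\operatorname{div}:W\to A$ is a *divergence*: it is $F$-linear and $\operatorname{div}(aw)=a\operatorname{div}w+w(a)$.
* **(T4)** $u(\operatorname{div}v)\ne0$ for some $u,v\in W$.

We shall see that every pair satisfying (T1) and (T2) admits a divergence, and that (T4) is automatic if $\operatorname{char}F\neq2$. Let $N(A,W,\operatorname{div})$ be the space $W$ with the product
$$u\circ v=\operatorname{div}(v)\,u .$$

**Theorem 1.** *Let $F$ be any field.*

*(a) The associative simple Novikov algebras are the field extensions of $F$. The nonassociative ones are, up to isomorphism, exactly the algebras $N(A,W,\operatorname{div})$ of simple triples.*

*(b) The algebra generated by the right multiplications of $N(A,W,\operatorname{div})$ is $A$.*

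*(c) The isomorphisms $N(A,W,\operatorname{div})\to N(A',W',\operatorname{div}')$ are exactly the maps $w\mapsto\sigma w\sigma^{-1}$, where $\sigma:A\to A'$ is an algebra isomorphism with $\sigma W\sigma^{-1}=W'$ and $\operatorname{div}'(\sigma w\sigma^{-1})=\sigma(\operatorname{div}w)$ for all $w$.*

The next theorem shows that the finiteness conditions in [ZZ, PZ, PZZ] can all be dropped in characteristic $p$, and that some condition is necessary in characteristic $0$.

**Theorem 2.**

*(a) $N(A,W,\operatorname{div})$ is of GD type if and only if $W$ is free. Equivalently, the algebra is generated by one element as a right ideal.*

*(b) In characteristic $p>0$, every simple Novikov algebra is of GD type. The nonassociative ones are exactly the algebras $A(\partial,\xi)$ with $A$ unital and $\partial$-simple, $\partial\neq0$, $\xi\in A$, and, if $p=2$, $\partial^2\ne\xi\partial$.*

*(c) Over every field of characteristic $0$ and for every $n\geq1$, there is a simple Novikov algebra whose minimal number of generators as a right ideal is $n$. For $n\ge2$ it is not of GD type.*

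Theorem 1 reduces the classification to commutative differential algebra. It does not list the differentially simple algebras, and every pair $(A,W)$ satisfying (T1) and (T2) occurs as an invariant when $\operatorname{char}F\ne2$. Under natural hypotheses, however, it gives explicit lists.

We recall Xu's algebras. Let $\operatorname{char}F=0$. Take a field extension $K/F$, an additive subgroup $\Delta\subseteq F$, a normalized symmetric $2$-cocycle $f:\Delta\times\Delta\to K^\times$, and $J\in\{\{0\},\mathbb N\}$, with $(\Delta,J)\neq(0,\{0\})$. Let $\mathcal A=\mathcal A(K,\Delta,f,J)$ be the commutative $K$-algebra with basis $x_\alpha t^j$ $(\alpha\in\Delta,\ j\in J)$ and $K$-linear derivation $\partial$, where
$$x_\alpha t^i\cdot x_\beta t^j=f(\alpha,\beta)x_{\alpha+\beta}t^{i+j},\qquad \partial(x_\alpha t^j)=\alpha x_\alpha t^j+jx_\alpha t^{j-1}.$$
For $\xi\in\mathcal A$, put $\mathcal N(K,\Delta,f,J;\xi)=\mathcal A(\partial,\xi)$.

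**Theorem 3.** *Let $F$ be algebraically closed of characteristic $0$, and let $N$ be a nonassociative simple Novikov algebra.*

*(a) $L_e$ is locally finite for some $e\neq0$ if and only if $N\cong\mathcal N(K,\Delta,f,J;b)$ with $b\in F$.*

*(b) $\operatorname{ad}e$ is locally finite for some $e\ne0$ if and only if $N\cong\mathcal N(K,\Delta,f,J;\xi)$ with $\xi\in\mathcal A$.*

*(c) Let $b,b'\in F$. Then $\mathcal N(K,\Delta,f,J;b)\cong\mathcal N(K',\Delta',f',J';b')$ if and only if $J=J'$ and there are $c\in F^\times$ and an $F$-isomorphism $\iota:K\to K'$ such that $\Delta'=c\Delta$, $b'=cb$, and the cocycles $\iota f(\alpha,\beta)$ and $f'(c\alpha,c\beta)$ are cohomologous.*

Part (a) is Xu's theorem without the hypothesis on $R_e$ and without the surjectivity hypothesis.

For a subspace $V\subseteq N$, let $V^{(n)}$ be the span of all products of at most $n$ elements of $V$. The Gelfand–Kirillov dimension is
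$$\operatorname{GKdim}N=\sup_{\dim V<\infty}\ \limsup_{n\to\infty}\ \log_n\dim V^{(n)}.$$

**Theorem 4.** *Let $\operatorname{char}F=0$. For every simple triple, $A$ is a domain and*
$$\operatorname{GKdim}N(A,W,\operatorname{div})=\operatorname{trdeg}_FA\ge1 .$$
*If $F$ is algebraically closed, the finitely generated nonassociative simple Novikov algebras of Gelfand–Kirillov dimension $1$ are exactly the algebras $N(\mathcal O(X),\operatorname{Der}\mathcal O(X),\operatorname{div})$, where $X$ is a smooth connected affine curve and $\operatorname{div}$ is any divergence.*

An *$N$-bimodule* is a space $M$ with left and right actions $l_u,r_u$ such that the split null extension $N\oplus M$ is a Novikov algebra. It is *trivial* if both actions vanish. A *connection module* for $(A,W)$ is an $A$-module $M$ with an $F$-linear map $\nabla:W\to\operatorname{End}_FM$ such that
$$\nabla_{au}=a\nabla_u,\qquad\nabla_u(am)=u(a)m+a\nabla_um.$$

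**Theorem 5.** *Let $(A,W,\operatorname{div})$ be a simple triple over any field, and let $N=N(A,W,\operatorname{div})$. The formulas*
$$u\circ m=\nabla_um,\qquad m\circ v=\operatorname{div}(v)\,m$$
*identify the category of connection modules with the category of bimodules $M$ satisfying $N\circ M=M$. Every bimodule is the direct sum of such a bimodule and a trivial one. In particular, the nontrivial irreducible bimodules are exactly the simple connection modules.*

Corollary 10 below applies this to a question left open in [X, Section 4].

### Sources of the method

The algebra of right multiplications was treated as a differential algebra in [ZZ], in finite dimension. Here the main step is to show that simplicity alone makes $N$ an invertible module over that algebra. For this we use a form of Posner's theorem [P] that a commutative differentially simple ring has an identity. Non-free projective modules play a similar role in Zhelyabin's simple Jordan superalgebras [Zh]. Case 1 in Section 5 follows Su, Xu and Zhang [SXZ]. The transfer of relations among right multiplications to bimodules is due to Osborn; see [X, Lemma 4.1].

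## 2. Preliminaries

The first lemma is essentially Posner's theorem. We include a proof.

**Lemma 6.** *Let $D$ be a set of derivations of a unital commutative ring $A$. Let $I$ be a minimal nonzero $D$-stable ideal, and suppose that $I^2=I$. Then $I$ is generated by an idempotent.*

*Proof.* Take $0\ne x\in I$. By minimality, $I=\sum_\theta A\theta(x)$, where $\theta$ runs over the products of elements of $D$, including the empty product. Hence $I=I^2=\sum_\theta I\theta(x)$, and we can write
$$x=\sum_{i=1}^k b_i\theta_i(x),\qquad b_i\in I.$$
Let $m$ bound the lengths of the $\theta_i$. Since $I=I^{m+1}$, there is a finitely generated ideal $H\subseteq I$ with $b_i\in H^{m+1}$ for all $i$.

Put $H^j=A$ for $j\le0$. Every derivation maps $H^j$ into $H^{j-1}$. The displayed equation therefore shows that $x\in H^j$ implies $x\in H^{j+1}$. So $x$ lies in the $D$-stable ideal $\bigcap_jH^j$, and hence $I\subseteq H$. Thus $I=H$ is finitely generated. A finitely generated idempotent ideal is generated by an idempotent, by Nakayama's lemma. ∎

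Suppose (T1) holds. Then $W$ is faithful and $\Lambda^2_AW=0$, so every alternating $A$-bilinear map on $W$ vanishes. In particular,
$$u(a)\,v=v(a)\,u\qquad(u,v\in W,\ a\in A).\tag{1}$$

**Lemma 7.** *Assume (T1) and (T2).*

*(i) The elements $w(a)$ span $A$, and the ring of constants $K=\{a:w(a)=0\text{ for all }w\in W\}$ is a field.*

*(ii) Divergences exist and form an affine space over $\operatorname{Hom}_A(W,A)$. If $\operatorname{char}F\ne2$, they all satisfy (T4).*

*(iii) If $\operatorname{char}F=p>0$, then $A$ is local.*

*(iv) Let $\operatorname{char}F=0$, let $\mathfrak m$ be a maximal ideal, and let $\partial\in W$ generate $W_{\mathfrak m}$. The Taylor homomorphism*
$$\tau:A_{\mathfrak m}\to(A/\mathfrak m)[[s]],\qquad \tau(a)=\sum_{n\ge0}(\partial^na\bmod\mathfrak m)\,\frac{s^n}{n!},$$
*satisfies $\tau\partial=\frac d{ds}\tau$ and is injective on $A$. In particular, $A$ is a domain.*

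*Proof.* (i) The span of the $w(a)$ is a nonzero $W$-stable ideal. A nonzero constant generates a $W$-stable ideal, so it is invertible, and its inverse is a constant.

(ii) Write $1=\sum u_i(a_i)$. By (1), $w=\sum w(a_i)u_i$ for all $w\in W$. It follows that $w\mapsto\sum u_i(w(a_i))$ is a divergence. The other divergences are obtained by adding $A$-linear maps $W\to A$.

Suppose that $\operatorname{char}F\ne2$ and that (T4) fails, so $\operatorname{div}W\subseteq K$. By (T3),
$$u(a)^2=\operatorname{div}(au)^2-\operatorname{div}(u)\operatorname{div}(a^2u)\in K.$$
Replacing $u$ by $bu$ and by $(b+1)u$ gives $2b\,u(a)^2\in K$ for all $b\in A$. Since $K$ is a field different from $A$, this forces $u(a)^2=0$ for all $u$ and $a$. By (i), $1$ is then a sum of nilpotent elements, which is absurd.

(iii) Each $a^p$ is a constant. So each $a\in A$ is nilpotent or invertible.

(iv) The Leibniz rule shows that $\tau$ is a homomorphism, and clearly $\tau\partial=\frac d{ds}\tau$. Thus $\ker\tau$ is stable under $A_{\mathfrak m}\partial=W_{\mathfrak m}$. Its preimage in $A$ is a proper $W$-stable ideal, so it is zero. ∎

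## 3. Proof of Theorem 1

### The associative case

An associative Novikov algebra satisfies $u\circ(v\circ w-w\circ v)=0$. If it is simple, the ideal $\{x:N\circ x=0\}$ is zero. So $N$ is commutative, and hence a field. The converse is clear.

### From triples to algebras

Assume (T1)–(T3), and let $N=N(A,W,\operatorname{div})$. We have
$$(u\circ v)\circ w=\operatorname{div}(v)\operatorname{div}(w)\,u,\qquad (u,v,w)=-v(\operatorname{div}w)\,u.$$
The first expression is symmetric in $v,w$. The second is symmetric in $u,v$ by (1). So $N$ is a Novikov algebra, and it is nonassociative exactly when (T4) holds.

By (T3) and (1),
$$L_u(av)=u(a)v+aL_uv.\tag{2}$$
Applying $\operatorname{div}$ to (1) gives $u(a)\operatorname{div}v+v(u(a))=v(a)\operatorname{div}u+u(v(a))$. This says that
$$u\circ v-v\circ u=[u,v]\quad\text{in }\operatorname{Der}_FA.\tag{3}$$

Now assume (T4) as well. Let $A_0\subseteq A$ be the subalgebra generated by the elements $R_v=\operatorname{div}v$, without adjoining $1$. Let $I_0$ be the span of the elements
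$$u(\operatorname{div}v)=\operatorname{div}(u\circ v)-\operatorname{div}(u)\operatorname{div}(v).$$
Then $0\ne I_0\subseteq A_0$, and $I_0$ is an ideal of $A$ because $W$ is an $A$-module. By the Leibniz rule, $W$ maps $A_0$ into $I_0$. So $I_0$ is $W$-stable, and
$$I_0=A_0=A.\tag{4}$$
This proves (b). It also shows that the right ideals of $N$ are exactly the $A$-submodules of $W$.

Let $U\ne0$ be an ideal of $N$, and let $\mathfrak a$ be the span of the $v(a)$ with $v\in U$ and $a\in A$. This is a nonzero ideal of $A$. It is $W$-stable by (3), since $u(v(a))=[u,v](a)+v(u(a))$. Hence $\mathfrak a=A$. By (1), $W=\mathfrak aW\subseteq U$. So $N$ is simple.

### From algebras to triples

Let $N$ be simple and nonassociative. Let $A\subseteq\operatorname{End}_FN$ be the algebra generated by the identity and all $R_v$. The Novikov identities give
$$R_uR_v=R_vR_u,\qquad L_{R_vu}=R_vL_u,\qquad [L_u,R_v]=R_{u\circ v}-R_vR_u.$$
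Thus $A$ is commutative, $L_{au}=aL_u$ for all $a\in A$, and $\delta_u(a)=[L_u,a]$ defines a derivation of $A$. The map $\delta:N\to\operatorname{Der}_FA$ is $A$-linear. Moreover,
$$\delta_u(a)\,w=\delta_w(a)\,u\qquad(u,w\in N,\ a\in A).\tag{5}$$
Indeed, for $a=R_v$ the two sides are $-(u,w,v)$ and $-(w,u,v)$. By the Leibniz rule, the set of $a$ satisfying (5) is a unital subalgebra.

Call an ideal of $A$ *stable* if every $\delta_u$ preserves it. Let $I$ be the span of all $\delta_u(a)$. It is a stable ideal, and it is nonzero because $N$ is nonassociative.

Let $\mathfrak a$ be any nonzero stable ideal. Then $\mathfrak aN$ is a nonzero right ideal of $N$. It is also a left ideal, since $L_u(av)=\delta_u(a)v+aL_uv$. Hence $\mathfrak aN=N$. The $A$-linearity of $\delta$ now gives
$$I=\mathfrak aI\subseteq\mathfrak a.$$
So $I$ is the least nonzero stable ideal. Taking $\mathfrak a=I$, we get $I^2=I$ and $IN=N$. By Lemma 6, $I=A\varepsilon$ with $\varepsilon^2=\varepsilon$. Since $\varepsilon N=N$, we have $\varepsilon=1$. Therefore $I=A$, and $A$ has no nonzero proper stable ideal.

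Write $1=\sum_{i=1}^k\delta_{u_i}(a_i)$ and put $\varphi_i(w)=\delta_w(a_i)$. The maps $\varphi_i:N\to A$ are $A$-linear. By (5),
$$\varphi_i(u_i)\,w=\varphi_i(w)\,u_i,\qquad\text{and hence}\qquad w=\sum_i\varphi_i(w)u_i.$$
The second equation shows that $\delta$ is injective. It also shows, by the dual basis lemma, that $N$ is a finitely generated projective $A$-module. At each prime $\mathfrak p$, some $\varphi_i(u_i)$ is invertible, and the first equation shows that $\varphi_i:N_{\mathfrak p}\to A_{\mathfrak p}$ is bijective. So $N$ is invertible.

Put $W=\delta(N)$ and $\operatorname{div}\delta_v=R_v$. By (5),
$$R_{av}u=L_u(av)=\delta_u(a)v+aL_uv=(\delta_v(a)+aR_v)u,$$
which is (T3). Finally, $\delta_{u\circ v}=R_v\delta_u=\delta_u\circ\delta_v$. So $\delta$ is an isomorphism $N\to N(A,W,\operatorname{div})$, and (T4) holds because $N$ is nonassociative. This proves (a).

### Isomorphisms

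Let $\phi:N(A,W,\operatorname{div})\to N(A',W',\operatorname{div}')$ be an isomorphism. By (b), $\sigma(a)=\phi a\phi^{-1}$ defines an isomorphism $A\to A'$, and $\sigma(\operatorname{div}w)=\operatorname{div}'\phi(w)$. By (2), $w(a)=[L_w,a]$. Conjugating by $\phi$ gives $\sigma(w(a))=\phi(w)(\sigma a)$, that is, $\phi(w)=\sigma w\sigma^{-1}$. The converse follows at once from the definition of the product. ∎

## 4. Proof of Theorem 2

**(a)** If $W=A\partial$, then $a\mapsto a\partial$ is an isomorphism $A(\partial,\operatorname{div}\partial)\to N(A,W,\operatorname{div})$.

Conversely, suppose that $B(\partial,\xi)$ is simple and nonassociative. Then $\partial\ne0$ and $B^2\neq0$. Every $\partial$-stable ideal of $B$ is a Novikov ideal, so $B$ is $\partial$-simple and $B^2=B$. Lemma 6, applied to $B\subset F1\oplus B$, shows that $B$ is unital. We may therefore take $\xi\in B$.

The proper ideal $\{b:b\partial=0\}$ is $\partial$-stable, because $[\partial,b\partial]=\partial(b)\partial$. So it is zero and $B\partial$ is free. Thus $B(\partial,\xi)$ is the algebra of the simple triple
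$$(B,\ B\partial,\ b\partial\mapsto\partial b+\xi b).\tag{6}$$
By Theorem 1(c), $W$ is free in every triple that gives this algebra.

The second criterion follows because right ideals are $A$-submodules, and a faithful cyclic module is free.

**(b)** A field $K$ equals $K(0,1)$. For a simple triple, $A$ is local by Lemma 7(iii), so $W$ is free.

Conversely, let $B$ be unital and $\partial$-simple with $\partial\neq0$. As above, (6) satisfies (T1)–(T3). If $p\ne2$, it satisfies (T4) by Lemma 7(ii). If $p=2$, then (T4) fails exactly when $\partial(\partial b+\xi b)=0$ for all $b$. This means that $\partial\xi=0$ and $\partial^2=\xi\partial$. The second equation implies the first, since it gives $\partial(\xi)\partial=[\partial,\partial^2]=0$.

**(c)** Let $\operatorname{char}F=0$. We use the standard fact that the coordinate ring of a smooth connected affine variety over a field $k$ of characteristic $0$ is simple under its $k$-derivations. (If a nonzero function vanishes at a closed point, some derivation lowers its order of vanishing there.)

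We first give a small example.

**Example 8.** Let $\overline X$ be the smooth projective genus-two curve $y^2=x^6+1$. Let $P=(0,1)$ and $P'=(0,-1)$, and put $X=\overline X\setminus\{P\}$. Then $A=\mathcal O(X)$ and $W=\operatorname{Der}_FA$, with any divergence, form a simple triple.

If $W$ were free, some rational differential would have divisor $2P$. The differential $x\,dx/y$ has divisor $P+P'$. So $P$ and $P'$ would be linearly equivalent, which is impossible in positive genus. Hence this simple Novikov algebra is not of GD type.

In fact every line bundle occurs after an extension of scalars.

**Proposition 9.** *Let $X$ be a smooth geometrically connected affine $F$-variety of positive dimension, let $B=\mathcal O(X)$, and let $\mathcal L$ be an invertible $B$-module. Then there are a field extension $E/F$ and a simple triple over $F$ with $A=B\otimes_FE$ and $W\cong\mathcal L\otimes_FE$.*

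*Proof.* Let $\theta_1,\dots,\theta_m$ generate $\operatorname{Der}_FB$, and let $\psi_1,\dots,\psi_q$ generate $\operatorname{Hom}_B(\mathcal L,B)$. Let $E$ be the field of rational functions in the variables $z_{ijk}$, where $1\le i\le q$, $1\le j\le m$ and $k\geq0$. Extend $\theta_j$ and $\psi_i$ to be $E$-linear, and write $\partial_{ijk}=\partial/\partial z_{ijk}$. Define $F$-derivations of $A=B\otimes_FE$ by
$$D_i=\sum_jz_{ij0}\theta_j+\sum_{j,k}z_{i,j,k+1}\partial_{ijk},\qquad \rho(w)=\sum_i\psi_i(w)D_i\quad(w\in\mathcal L\otimes E).$$
The map $\rho$ is $A$-linear. It is injective because $\rho(w)(z_{i10})=\psi_i(w)z_{i11}$. Let $W$ be its image. By Lemma 7(ii), it remains to check (T2).

Let $\mathfrak a$ be a $W$-stable ideal. Since $A$ is Noetherian, $\mathfrak a$ has a finite set of generators, and these involve only finitely many variables. So $\partial_{ijk}$ preserves $\mathfrak a$ for all large $k$.

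Fix $i$ and $w\in\mathcal L$ with $h=\psi_i(w)\ne0$. All the $\psi_{i'}(w)$ lie in $B$, so
$$[\partial_{i,j,k+1},\rho(w)]=h\,\partial_{ijk},\qquad[\partial_{ij0},\rho(w)]=h\,\theta_j.$$
The derivations of $A[h^{-1}]$ that preserve $\mathfrak a[h^{-1}]$ form both a Lie algebra and an $A[h^{-1}]$-module. By descending induction on $k$, they include all $\partial_{ijk}$ for this $i$. Hence they include all $\theta_j$.

As $i$ and $w$ vary, the elements $h$ generate the unit ideal. So every $\theta_j$ preserves $\mathfrak a$. The $\theta_j$ generate $\operatorname{Der}_EA$, so $\mathfrak a$ is $0$ or $A$. ∎

We now finish (c). For $n=1$, take $F[t](d/dt,0)$.

For $n\ge2$, let $X$ be the affine variety of idempotent $n\times n$ matrices of rank one. Sending a matrix to its image makes $X$ a torsor under a vector bundle on $\mathbb P^{n-1}$. Let $\mathcal L$ be the pullback of $\mathcal O(-1)$. It is generated by the $n$ columns of the matrix.

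By homotopy invariance of Chow groups, $c_1(\mathcal L)^{n-1}\ne0$ on $X_E$ for every extension $E/F$. A line bundle generated by $r$ sections is pulled back from $\mathbb P^{r-1}$, so it has $c_1^r=0$. Hence $\mathcal L\otimes E$ needs exactly $n$ generators. Since right ideals are $A$-submodules, Proposition 9 gives the required algebra. ∎

## 5. Proof of Theorem 3

We first record some properties of $\mathcal A=\mathcal A(K,\Delta,f,J)$. The group $\Delta$ is torsion-free, so it can be totally ordered. Comparing extreme terms shows that $\mathcal A$ is a domain whose units are the elements $kx_\alpha$ with $k\in K^\times$.

The derivation $\partial$ is locally finite, and its eigenvectors are exactly these units. Every nonzero $\partial$-stable ideal contains an eigenvector, so $\mathcal A$ is $\partial$-simple. Thus $\mathcal A(\partial,\xi)$ comes from a simple triple of the form (6).

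In this algebra, $\operatorname{ad}1=\partial$ and $L_1=\partial+\xi$. This proves the "if" parts of (a) and (b).

### The "only if" parts of (a) and (b)

Let $N=N(A,W,\operatorname{div})$ and $0\ne e\in W$. Suppose that $T=L_e$ or $T=\operatorname{ad}e$ is locally finite. In both cases, (2) gives $T(aw)=e(a)w+aTw$.

Choose an eigenvector $w$ of $T$, say $Tw=\lambda w$. Then $(T-\lambda)(aw)=e(a)w$. The map $a\mapsto aw$ is injective, because $A$ is a domain and $W$ is projective. Hence $e$ is a locally finite derivation of $A$.

Decompose $A=\bigoplus_{\alpha\in F}A_\alpha$ into generalized eigenspaces of $e$. Then $A_\alpha A_\beta\subseteq A_{\alpha+\beta}$. By (1), $\ker e$ is the field $K$ of constants.

If $A_0\ne K$, choose $a$ with $e^2(a)=0\ne e(a)$, and put $t=a/e(a)$. Then $e(t)=1$, so $t$ is transcendental over $K$. Integration and induction on the order of nilpotence give $A_0=K[t]$.

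Let $Z$ be the ideal generated by $e(A)$.

**Case 1: $Z=A$.** By (1), $W=ZW\subseteq Ae$. So $W=Ae$ and $A$ is $e$-simple. Put $\Delta=\{\alpha:A_\alpha\ne0\}$. For each $\alpha\in\Delta$, choose an eigenvector $x_\alpha\in A_\alpha$, with $x_0=1$.

The ideal $Ax_\alpha$ is $e$-stable, so $x_\alpha$ is a unit. It follows that $\Delta$ is a group, that $A_\alpha=A_0x_\alpha$, and that $x_\alpha x_\beta=f(\alpha,\beta)x_{\alpha+\beta}$ with $f(\alpha,\beta)\in K^\times$. Associativity and commutativity say that $f$ is a symmetric cocycle. Thus $A=\mathcal A(K,\Delta,f,J)$ and $e=\partial$.

**Case 2: $Z\ne A$.** There is no $t$ with $e(t)=1$, so $A_0=K$. Since $e$ is bijective on $A_\alpha$ for $\alpha\neq0$, and $Z\cap K=0$, we have
$$Z=\bigoplus_{\alpha\ne0}A_\alpha,\qquad A/Z=K.$$
Let $\partial_0\in W$ generate $W_Z$. Let $\tau:A\hookrightarrow K[[s]]$ be the corresponding Taylor embedding, which is $K$-linear. Since $e\in A_Z\partial_0$, it carries $e$ to $h(s)\,d/ds$ for some $h\in K[[s]]$.

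By Lemma 7(i), $\partial_0(A)\not\subseteq Z$. So there are $\alpha\ne0$ and $t\in A_\alpha$ with $\partial_0t\notin Z$. Then $\tau(t)$ has order exactly $1$. Since $e(t)\in Z$, we get $h(0)=0$.

Let $0\ne x\in A_\beta$, and let $n$ be the order of $\tau(x)$. For large $m$ we have $(h\,d/ds-\beta)^m\tau(x)=0$. The coefficient of $s^n$ in this equation gives $\beta=nh'(0)$. Taking $x=t$ shows that $h'(0)=\alpha$.

So all nonzero elements of $A_\beta$ have the same order $n=\beta/\alpha$. One of them is $t^n$, and subtracting a $K$-multiple of $t^n$ from $x$ shows that $A_\beta=Kt^n$. Hence
$$A=K[t],\qquad e=\alpha t\partial,\qquad\text{where }\partial=d/dt.$$
Now $W\subseteq\operatorname{Der}_KA=A\partial$, and Lemma 7(i) forces $W=A\partial$.

In both cases $N\cong\mathcal N(K,\Delta,f,J;\xi)$ with $\xi=\operatorname{div}\partial$. This proves (b).

Now let $T=L_e$, and write the eigenvector as $w=g\partial$.

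* In Case 1, $\partial g+\xi g=\lambda g$. So $Ag$ is $\partial$-stable, and $g$ is a unit $kx_\gamma$. Thus $\xi=\lambda-\gamma\in F$.
* In Case 2, $\alpha t(\partial g+\xi g)=\lambda g$. Comparing degrees in $t$ gives $\xi=0$.

This proves (a).

### Proof of (c)

By Theorem 1(c), an isomorphism amounts to an algebra isomorphism $\sigma:\mathcal A\to\mathcal A'$ and a unit $g=kx'_\gamma$ such that
$$\sigma\partial\sigma^{-1}=g\partial',\qquad b=\partial'g+b'g.$$
The derivation $g\partial'$ is then locally finite. Since $(g\partial')^ng=n!\,\gamma^ng^{n+1}$, we must have $\gamma=0$. So $g=k\in K'^\times$ and $b=kb'$.

The map $\sigma$ restricts to an isomorphism $\iota:K\to K'$ of the fields of constants. Also $J=J'$, because $J=\mathbb N$ exactly when $1\in\partial\mathcal A$.

If $\Delta'=0$, then $k\partial'$ is locally nilpotent, so $\Delta=0$. Since $b$ and $b'$ are both zero or both nonzero, a suitable $c$ exists.

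Otherwise, take $0\ne\alpha\in\Delta'$. Local finiteness of $k\partial'$ on $x'_\alpha$ shows that $k$ is algebraic over $F$, so $k\in F$. Put $c=k^{-1}$. Comparing eigenvectors gives $\Delta'=c\Delta$ and $\sigma(x_\alpha)=\eta(\alpha)x'_{c\alpha}$ with $\eta(\alpha)\in K'^\times$. Multiplicativity of $\sigma$ gives
$$\iota f(\alpha,\beta)\,\eta(\alpha+\beta)=\eta(\alpha)\eta(\beta)\,f'(c\alpha,c\beta).$$

Conversely, suppose that $c$, $\iota$ and such an $\eta$ are given. Define $\sigma$ by $\sigma|_K=\iota$ and $\sigma(x_\alpha t^j)=\eta(\alpha)c^jx'_{c\alpha}t'^j$. It has the required properties with $g=c^{-1}$. ∎

## 6. Proof of Theorem 4

By Lemma 7(iv), $A$ is a domain. Let $E$ be its field of fractions and $d=\operatorname{trdeg}_FE$. Since $A$ has a nonzero $F$-derivation, $d\ge1$.

Fix $0\ne\partial\in W$ and put $\xi=\operatorname{div}\partial$. Then $W\subseteq E\partial$. Clearing denominators in (T3) gives
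$$\operatorname{div}(g\partial)=\partial g+\xi g\qquad(g\in E,\ g\partial\in W).$$

**Lower bound.** Let $a_1,\dots,a_k\in A$ be algebraically independent. By (4), there are a finite-dimensional subspace $V\subseteq W$ containing $\partial$ and an integer $r$ such that each $a_i$ is a polynomial of degree at most $r$ in the $R_v$ with $v\in V$. Then $V^{(rn+1)}$ contains $\mu\partial$ for every monomial $\mu$ of degree at most $n$ in the $a_i$. These $\binom{n+k}{k}$ elements are linearly independent. Hence $\operatorname{GKdim}N\ge d$.

**Upper bound.** Suppose that $d<\infty$. We claim that every $g\in E$ lies in a finitely generated $\partial$-stable subalgebra of $E$.

Let $m$ be least such that $g,\partial g,\dots,\partial^mg$ are algebraically dependent. Choose a nonzero relation $P$ of least degree in the last variable. Let $q$ be the value of the partial derivative of $P$ in that variable; then $q\ne0$. Differentiating the relation gives $q\,\partial^{m+1}g\in F[g,\dots,\partial^mg]$. So $F[g,\dots,\partial^mg,q^{-1}]$ is $\partial$-stable, which proves the claim.

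Now let $V\subseteq W$ be finite-dimensional. By the claim, there is a finite-dimensional subspace $U\subseteq E$ such that $1,\xi\in U$, $V\subseteq U\partial$, and $B=F[U]$ is $\partial$-stable. Choose $r\ge1$ with $\partial(U)\subseteq U^{r+1}$. For $x\in U^i$ and $y\in U^j$, we have $x(\partial y+\xi y)\in U^{i+j+r}$. Hence $V^{(n)}\subseteq U^{(r+1)n}\partial$.

Since $B$ is a finitely generated domain of transcendence degree at most $d$, we have $\dim U^n=O(n^d)$. So $\operatorname{GKdim}N=d$.

**Dimension one.** Let $F$ be algebraically closed, let $d=1$, and suppose that $V$ generates $N$. With $B$ as above, $W\subseteq B\partial$. By (4), $A\subseteq B$. So $E$ is the function field of a smooth projective curve $\overline X$, and the set $S$ of poles of elements of $A$ is finite and nonempty.

A vector space over $F$ is not a finite union of proper subspaces. Hence some $a\in A$ has a pole at every point of $S$. Then $\mathcal O(\overline X\setminus S)$ is a finite $F[a]$-module containing $A$. So $A$ is a finitely generated algebra.

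Seidenberg [S] proved that a finitely generated differentially simple domain over a field of characteristic $0$ is regular. Thus $A=\mathcal O(X)$ for a smooth connected affine curve $X$. The module $\operatorname{Der}_FA$ is invertible, so $W=\mathfrak a\operatorname{Der}_FA$ for an ideal $\mathfrak a$. Lemma 7(i) gives $\mathfrak a=A$.

Conversely, a smooth connected affine curve with a divergence gives a simple triple with $d=1$. By (4), finitely many elements $\operatorname{div}v_j$ generate the algebra $\mathcal O(X)$. The $v_j$, together with finitely many module generators of $W$, generate $N$. ∎

By Theorem 1(c), two of these algebras are isomorphic exactly when the pairs $(X,\operatorname{div})$ are isomorphic.

## 7. Proof of Theorem 5

The bimodule axioms are
$$r_ur_v=r_vr_u,\qquad l_{u\circ v}=r_vl_u,\qquad[l_u,r_v]=r_{u\circ v}-r_vr_u,\qquad[l_u,l_v]=l_{[u,v]}.\tag{7}$$

**Connection modules give bimodules.** Put $l_u=\nabla_u$ and $r_v=\operatorname{div}v$. The first two axioms are clear. Both sides of the third equal $u(\operatorname{div}v)$.

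For the fourth, consider $C(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. It is alternating. From $[u,av]=u(a)v+a[u,v]$ we get $C(u,av)=aC(u,v)$. Since $\Lambda^2_AW=0$, it follows that $C=0$.

Finally, $u(a)m=\nabla_u(am)-\nabla_{au}m$. So $N\circ M=M$ by Lemma 7(i).

**Bimodules give connection modules.** Let $M$ be any bimodule and put $M_1=N\circ M$. This is a sub-bimodule by the second axiom. For every polynomial $P$, the same axiom gives
$$P(r_{v_1},\dots,r_{v_k})\,l_u=l_{P(R_{v_1},\dots,R_{v_k})u}.$$
So every polynomial relation among the $R_v$ holds among the $r_v$ on $M_1$. By (4), $M_1$ has a unique $A$-module structure in which $\operatorname{div}v$ acts as $r_v$. The displayed identity says that $l_{au}=al_u$.

The third axiom says that $[l_u,a]=u(a)$ on $M_1$ when $a=\operatorname{div}v$. The Leibniz rule extends this to all $a\in A$. So $M_1$ is a connection module with $\nabla_u=l_u$.

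The two constructions are mutually inverse when $M=M_1$. They preserve morphisms and subobjects, because $\operatorname{div}W$ generates $A$.

**Splitting.** On $M/M_1$ we have $l=0$, and hence $r_{u\circ v}=r_ur_v$. So $r$ is a homomorphism from $N$ to an associative algebra. It vanishes, because $N$ is simple and nonassociative. Thus $M\circ N\subseteq M_1$.

By (4), $1=P(R_{v_1},\dots,R_{v_k})$ for some polynomial $P$ without constant term. The operator $\pi=P(r_{v_1},\dots,r_{v_k})$ maps $M$ into $M_1$, is the identity on $M_1$, and commutes with every $r_v$. Hence $M=M_1\oplus M_0$ with $M_0=\ker\pi$, and $r_vM_0\subseteq M_0\cap M_1=0$.

For $m\in M_0$, the third axiom gives $r_vl_um=0$. By the second axiom, $l_{u\circ v}m=0$. Since $N\circ N=N$, the sub-bimodule $M_0$ is trivial. ∎

### Xu's question

Suppose that $N=A(\partial,\xi)$ is simple and nonassociative. A connection module is then the same as a module over the Ore extension
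$$D=A[y;\partial],\qquad ya-ay=\partial a,$$
where we let $y$ act as $l_1-r_1$. The ring $D$ does not depend on $\xi$. For example, for $A=F[t]$ in characteristic $0$ and any $\xi$, the nontrivial irreducible bimodules are the simple modules of the first Weyl algebra. Over $\mathbb C$ these were classified by Block [B].

Let $\operatorname{char}F=0$, $A=\mathcal A(F,\Delta,1,J)$ and $N=A(\partial,\xi)$. Xu considered the irreducible bimodules
$$M(\lambda)=x_\lambda A\subseteq\mathcal N(F,F,1,J;\xi),\qquad\lambda\in F.$$
He asked to what extent they exhaust the irreducible bimodules. He showed that, for $\xi\in F$, they include all nontrivial ones with $l_1$ locally finite, and he left the case of general $\xi$ open.

**Corollary 10.** *For every $\xi\in A$, a nontrivial irreducible $N$-bimodule is isomorphic to $M(\lambda)$ if and only if $\lambda$ is an eigenvalue of $l_1-r_1$ on it. For every $\xi$, there is a nontrivial irreducible bimodule that is not isomorphic to any $M(\lambda)$.*

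*Proof.* On $M(\lambda)$, the element $y$ acts as $\partial$. So $M(\lambda)\cong D/D(y-\lambda)$, and this module is simple because $A$ is $\partial$-simple. A simple $D$-module is a quotient of $D/D(y-\lambda)$ exactly when $y$ has the eigenvalue $\lambda$ on it. This proves the first assertion.

The description of the units in Section 5 shows that the domain $A$ is not a field. Let $\mathfrak m\ne0$ be a maximal ideal. Since $D$ is a free right $A$-module, $D\mathfrak m\ne D$. Any simple quotient of the cyclic module $D/D\mathfrak m$ contains a nonzero element killed by $\mathfrak m$. Each $M(\lambda)$ is torsion-free over $A$, so none is isomorphic to this quotient. ∎
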